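\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Sp}{\mathcal S}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of convergence to stable laws in the space $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Roueff and Soulier on the convergence,
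  in Skorohod's $J_1$ topology, of centered sums of independent regularly varying
  c\`adl\`ag processes to a stable process. Triangular arrays and vector valued
  processes are covered under the original assumptions. The proof rests on an
  elementary inequality between measures and on the completeness of the Prohorov
  metric. It uses neither point processes nor tightness criteria.
\end{abstract}

\section{Introduction and main results}
\label{sec:intro}

The purpose of this note is to give a direct proof of the stable limit theorem of
\citet{RS}. We begin with the setting, which is that of \citet{HL}. Fix a nonempty
closed interval $I\subset\R$ and let $\D=\D_I$ be the space of real c\`adl\`ag
functions on $I$, with the $J_1$ topology. Write $\Disc(x)$ for the countable set
of jump times of $x\in\D$, and put
\[
  \|x\|=\sup_{t\in I}|x(t)| \; , \qquad \Sp=\{x\in\D:\|x\|=1\} \; .
\]
Given a probability measure $\nu$ on $\Sp$, a $\nu$-continuity set is a Borel
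subset of $\Sp$ whose boundary in $\Sp$ is $\nu$-null. Regular variation of a
random element $X$ of $\D$, with index $\alpha$ and spectral measure $\nu$, means
that for some increasing sequence $a_n>0$,
\begin{equation}
  \label{eq:rv}
  \lim_{n\to\infty} n\,\P\left(\|X\|>a_nu \, , \ \frac{X}{\|X\|}\in A\right)
  = u^{-\alpha}\nu(A)
\end{equation}
for all $u>0$ and all $\nu$-continuity sets $A$. Expectations and integrals of
$\D$-valued maps are taken pointwise in $t$.

For $\alpha<1$, sums of independent copies of $X$ need no centering, and we refer
to \citet{DMZ}. For $1<\alpha<2$, \citet{RS} follow the method of \citet{Res86}.
They prove that the point process of exceedances converges, extending a result of
\citet{dHL}, and that summation is a continuous functional of suitable point
measures. They control the centering by a covering argument. Finally, they let
the truncation level tend to zero by checking a tightness criterion for the
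truncated limits. The functional extension of \citet{BS} also proceeds by point
process convergence. We show that these steps can be bypassed. The result to be
proved is the following.

\begin{theorem}[Roueff and Soulier]
  \label{theo:iid}
  Let $X,X_1,X_2,\dots$ be i.i.d.\ random elements of $\D$ which
  satisfy~\eqref{eq:rv} for some $\alpha\in(1,2)$. Suppose that
  \begin{enumerate}[label={\rm (A-\roman*)}]
  \item\label{A1} $\nu$ has no fixed jump, that is,
    $\nu(\{x:t\in\Disc(x)\})=0$ for every $t\in I$;
  \item\label{A2} for every $\eta>0$,
    \[
      \lim_{\epsilon\downarrow0}\limsup_{n\to\infty}
      \P\bigg(\bigg\|\sum_{i=1}^n\Big(X_i\ind{\|X_i\|\le a_n\epsilon}
      -\E[X\ind{\|X\|\le a_n\epsilon}]\Big)\bigg\|>a_n\eta\bigg)=0 \; .
    \]
  \end{enumerate}
  Then $a_n^{-1}\sum_{i=1}^n(X_i-\E[X])$ has a weak limit $\aleph$ in $\D$. This
  limit is the $\alpha$-stable process with integral representation
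  \begin{equation}
    \label{eq:rep}
    \aleph(t)=c_\alpha\int_{\Sp}w(t)\,M(\dd w) \; , \qquad
    c_\alpha^\alpha=\Gamma(1-\alpha)\cos(\pi\alpha/2) \; ,
  \end{equation}
  $M$ being an independently scattered $\alpha$-stable random measure on $\Sp$
  with control measure $\nu$ and skewness intensity $1$.
\end{theorem}

We also prove their more general version for arrays of vector valued processes.
From now on $\ell\ge1$ is an integer and $\D$ stands for $\D_I^\ell$, with the
product of the $J_1$ topologies. We take the maximum norm on $\R^\ell$ and define
$\|x\|$, $\Sp$ and $\Disc(x)$ as before.

\begin{theorem}[Roueff and Soulier]
  \label{theo:array}
  For each $n$, let $X_{i,n}$, $1\le i\le m_n$, be independent random elements of
  $\D$. Let $\alpha\in(1,2)$ and let $\nu$ be a probability measure on $\Sp$
  satisfying~\ref{A1}. Suppose that, for all $u,\eta>0$ and all $\nu$-continuity
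  sets $A$,
  \begin{gather}
    \label{eq:H1}
    \lim_{n\to\infty}\sum_{i=1}^{m_n}
    \P\left(\|X_{i,n}\|>u \, , \ \frac{X_{i,n}}{\|X_{i,n}\|}\in A\right)
    =u^{-\alpha}\nu(A) \; , \\
    \label{eq:H2}
    \lim_{n\to\infty}\ \max_{1\le i\le m_n}\P(\|X_{i,n}\|>u)=0 \; , \\
    \label{eq:H3}
    \lim_{v\to\infty}\limsup_{n\to\infty}\sum_{i=1}^{m_n}
    \E\big[\|X_{i,n}\|\ind{\|X_{i,n}\|>v}\big]=0 \; , \\
    \label{eq:H4}
    \lim_{\epsilon\downarrow0}\limsup_{n\to\infty}
    \P\bigg(\bigg\|\sum_{i=1}^{m_n}\Big(X_{i,n}\ind{\|X_{i,n}\|\le\epsilon}
    -\E[X_{i,n}\ind{\|X_{i,n}\|\le\epsilon}]\Big)\bigg\|>\eta\bigg)=0 \; .
  \end{gather}
  Then $S_n=\sum_{i=1}^{m_n}(X_{i,n}-\E[X_{i,n}])$ converges weakly in $\D$ to an
  $\R^\ell$-valued $\alpha$-stable process $\aleph$ with the
  representation~\eqref{eq:rep}.
\end{theorem}

\begin{remark}
  Theorem~\ref{theo:iid} is obtained by taking $m_n=n$ and $X_{i,n}=X_i/a_n$.
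  Then~\eqref{eq:H1} is~\eqref{eq:rv} and implies~\eqref{eq:H2},
  while~\eqref{eq:H4} is~\ref{A2}. By~\eqref{eq:rv}, the tail of $\|X\|$ is
  regularly varying with index $-\alpha$, so Karamata's theorem gives
  $\E[\|X\|\ind{\|X\|>u}]\sim\frac{\alpha}{\alpha-1}\,u\,\P(\|X\|>u)$ as
  $u\to\infty$. Hence the sum in~\eqref{eq:H3} tends to
  $\frac{\alpha}{\alpha-1}v^{1-\alpha}$ as $n\to\infty$, and~\eqref{eq:H3} holds.
\end{remark}

Let us spell out the meaning of~\eqref{eq:rep}, which is a statement about finite
dimensional distributions; see \citet[Chapter~3]{ST}. It says that for every map
$L(x)=\sum_{j=1}^q\langle\theta_j,x(t_j)\rangle$, with $\theta_j\in\R^\ell$ and
$t_j\in I$,
\begin{equation}
  \label{eq:cf}
  \E\big[\ee^{\ii L(\aleph)}\big]=\exp\int_{\Sp}\psi(L(w))\,\nu(\dd w) \; , \qquad
  \psi(s)=-c_\alpha^\alpha|s|^\alpha
  \Big(1-\ii\,\mathrm{sign}(s)\tan\frac{\pi\alpha}{2}\Big) \; .
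\end{equation}
The existence of a c\`adl\`ag process satisfying~\eqref{eq:cf} is part of what
has to be proved.

Our proof keeps the usual separation of large and small summands. The law of the
sum of the large ones is \emph{bounded above}, as a measure, by a compound Poisson
law multiplied by a constant which tends to $1$; see~\eqref{eq:dom}. For weak
convergence of probability measures an upper bound is enough, and this one takes
the place of the whole point process argument. The centering is handled by
applying the mapping theorem to $(t,x)\mapsto x(t)$. The small summands are then
removed by showing that the laws of $S_n$ form a Cauchy sequence, which also
constructs the c\`adl\`ag limit.

Several ingredients are borrowed. Comparing a sum with a compound Poisson law, one
factor at a time, is classical; see \citet{LeCam} and, in Banach spaces,
\citet{AG}. Inequality~\eqref{eq:dom} is a one-sided form of this comparison. The
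completeness argument is that of \citet[Theorem~2]{DDV}. The use of~\ref{A1} to
rule out common jumps, and the statement of Lemma~\ref{lem:cont}\ref{item:mean}
up to normalization, come from \citet{RS}. No result of these four works is
assumed below. Our argument depends on independence, so it does not replace the
intermediate theorem of \citet{RS} on general point processes.

Section~\ref{sec:proof} lists the standard facts that we use, and then proves one
lemma, one proposition and Theorem~\ref{theo:array}. The appendix checks that the
facts about $\D$, usually stated for compact $I$, remain true when $I$ is
unbounded.

\section{Two results on convergence in $\D$ and proof of the main results}
\label{sec:proof}

\subsection{Standard facts}
\label{sec:facts}

For compact $I$ and $\ell=1$, the following properties are in
\citet[Sections~12 and~13]{Bil} and, for addition, in \citet[Theorem~4.1]{Whitt};
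the metric is Billingsley's $d^\circ$. They extend to $\ell>1$ coordinate by
coordinate.
\begin{enumerate}[label={\rm (D\arabic*)}]
\item\label{D1} The topology of $\D$ is given by a complete separable metric $d$
  with $d(x,y)\le\|x-y\|$. The maps $x\mapsto x(t)$ generate the Borel
  $\sigma$-field, so $x+y$ and $x(t)$ are jointly measurable in their arguments.
  Uniform convergence on compact subsets of $I$ implies convergence in $\D$.
\item\label{D2} The map $(r,x)\mapsto rx$ is continuous. The map
  $(x,y)\mapsto x+y$ is continuous at the pairs such that
  $\Disc(x)\cap\Disc(y)=\emptyset$. The map $(t,x)\mapsto x(t)$ is continuous at
  the pairs such that $t\notin\Disc(x)$.
\item\label{D3} For a probability measure $Q$ on $\D$, let $T_Q$ be the set of
  $t\in I$ such that $x\mapsto x(t)$ is $Q$-a.e.\ continuous. Then
  $I\setminus T_Q$ is countable and contains no endpoint of $I$.
\end{enumerate}

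We write $\mu_n\Rightarrow\mu$ for weak convergence of finite measures on a
separable metric space, that is, convergence of the integrals of bounded
continuous functions. Limits will always be nonzero, so that normalization reduces
everything to probability measures. We use the following results of
\citet[Theorems~2.7, 2.8, 2.2 and~6.8]{Bil}.
\begin{enumerate}[label={\rm (W\arabic*)}]
\item\label{W1} Let $\mu_n\Rightarrow\mu$. Then
  $\mu_n\circ h^{-1}\Rightarrow\mu\circ h^{-1}$ if $h$ is measurable and
  $\mu$-a.e.\ continuous, and $\kappa_n\otimes\mu_n\Rightarrow\kappa\otimes\mu$ if
  $\kappa_n\Rightarrow\kappa$.
\item\label{W2} If $\mu_n(B)\to\mu(B)$ for the whole space and for all $B$ in a
  $\pi$-system whose countable unions include the open sets, then
  $\mu_n\Rightarrow\mu$.
\item\label{W3} The Prohorov metric $d_P$ on the probability measures of a
  complete separable space $(E,d)$ is complete and metrizes weak convergence. If
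  $\P(d(U,V)>\eta)\le\eta$, the laws of $U$ and $V$ are at distance at most
  $\eta$.
\end{enumerate}

\subsection{Convergence of convolutions and of expectations}

By~\ref{D1}, the convolution $\kappa*\mu$ of two finite measures on $\D$ is well
defined as the image of $\kappa\otimes\mu$ under addition.

\begin{lemma}
  \label{lem:cont}
  Let $\mu_n\Rightarrow\mu$ on $\D$, where $\mu$ has no fixed jump.
  \begin{enumerate}[label={\rm (\roman*)}]
  \item\label{item:conv} If $\kappa_n\Rightarrow\kappa$ on $\D$, then
    $\kappa_n*\mu_n\Rightarrow\kappa*\mu$.
  \item\label{item:mean} Suppose that
    \begin{equation}
      \label{eq:ui}
      \int\|x\|\,\mu(\dd x)<\infty \; , \qquad
      \lim_{v\to\infty}\limsup_{n\to\infty}\int_{\|x\|>v}\|x\|\,\mu_n(\dd x)=0 \; .
    \end{equation}
    Then $b_n=\int x\,\mu_n(\dd x)$ converges in $\D$ to $b=\int x\,\mu(\dd x)$.
  \end{enumerate}
\end{lemma}

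\begin{proof}
  (i) A given $x$ has countably many jump times, and $\mu$-almost no $y$ jumps at
  any of them. By~\ref{D2} and Fubini's theorem, the (Borel) set of
  discontinuities of addition is $\kappa\otimes\mu$-null. Now apply~\ref{W1}.

  (ii) By dominated convergence, $b$ is continuous and $b_n\in\D$ for large $n$.
  Let $t_n\to t$ in $I$. Then
  $\delta_{t_n}\otimes\mu_n\Rightarrow\delta_t\otimes\mu$, and $(s,x)\mapsto x(s)$
  is $\delta_t\otimes\mu$-a.e.\ continuous by~\ref{D2}. Thus, by~\ref{W1}, the
  distribution of $x(t_n)$ under $\mu_n$ converges weakly to that of $x(t)$ under
  $\mu$. Since $|x(t_n)|\le\|x\|$, these distributions are uniformly integrable
  by~\eqref{eq:ui}. Hence $b_n(t_n)\to b(t)$, and $b_n(t_n)-b(t_n)\to0$. The same
  holds along any subsequence. Choosing for $t_n$ a point where $|b_n-b|$ is
  within $1/n$ of its supremum over a compact subinterval, we see that $b_n\to b$
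  uniformly on that subinterval, and we conclude by~\ref{D1}.
\end{proof}

\subsection{Convergence to a compound Poisson law}

For a finite measure $\mu$ on $\D$, set $\exp(\mu)=\sum_{k\ge0}\mu^{*k}/k!$, with
$\mu^{*0}=\delta_0$. This measure has total mass $\ee^{\mu(\D)}$, and the binomial
formula gives $\exp(\mu)*\exp(\mu')=\exp(\mu+\mu')$.

\begin{proposition}
  \label{prop:cp}
  For each $n$, let $Y_{i,n}$, $1\le i\le m_n$, be independent random elements of
  $\D$, and let $\mu_{i,n}=\P(Y_{i,n}\in\cdot\,,\,Y_{i,n}\ne0)$. Suppose that
  $\rho_n=\max_i\P(Y_{i,n}\ne0)\to0$, that $\mu_n=\sum_i\mu_{i,n}\Rightarrow\mu$
  where $\mu$ has no fixed jump, and that~\eqref{eq:ui} holds. Then the law $Q_n$
  of $\sum_i(Y_{i,n}-\E[Y_{i,n}])$ converges weakly to the probability measure
  \[
    \Pi(\mu)=\ee^{-\mu(\D)}\,\delta_{-b}*\exp(\mu) \; , \qquad
    b=\int x\,\mu(\dd x) \; .
  \]
\end{proposition}

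\begin{proof}
  Put $p=\P(Y_{i,n}\ne0)$. Since $1-p\le\ee^{-p}$ and $p\le\rho_n$, the law of
  $Y_{i,n}$ satisfies
  \[
    (1-p)\delta_0+\mu_{i,n}
    \le\ee^{-p}\big(\delta_0+\ee^{\rho_n}\mu_{i,n}\big)
    \le\ee^{-p}\exp(\ee^{\rho_n}\mu_{i,n}) \; .
  \]
  Convolution preserves inequalities between nonnegative measures. Convolving over
  $i$ and translating by $-b_n$, where
  $b_n=\sum_i\E[Y_{i,n}]=\int x\,\mu_n(\dd x)$, we get
  \begin{equation}
    \label{eq:dom}
    Q_n\le\ee^{-\mu_n(\D)}\,\delta_{-b_n}*\exp(\ee^{\rho_n}\mu_n)
    =\ee^{-\mu_n(\D)}\sum_{k\ge0}\frac{\ee^{k\rho_n}}{k!}\,
    \delta_{-b_n}*\mu_n^{*k} \; .
  \end{equation}
  Lemma~\ref{lem:cont}\ref{item:mean} gives $\delta_{-b_n}\Rightarrow\delta_{-b}$.
  By Lemma~\ref{lem:cont}\ref{item:conv} and induction,
  $\delta_{-b_n}*\mu_n^{*k}\Rightarrow\delta_{-b}*\mu^{*k}$ for every $k$. The
  $k$-th term of the series has mass at most $C^k/k!$, with
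  $C=\ee\sup_n\mu_n(\D)<\infty$. Therefore, for continuous $f:\D\to[0,1]$,
  \[
    \limsup_{n\to\infty}\int f\,\dd Q_n\le\int f\,\dd\Pi(\mu) \; .
  \]
  Since $Q_n$ and $\Pi(\mu)$ have mass $1$, the same inequality for $1-f$ provides
  the matching lower bound.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:array}}

By~\eqref{eq:H3}, the variables $\|X_{i,n}\|$ are integrable for large $n$, so
that $S_n$ is a well defined random element of $\D$. Let $P_n$ be its law.

\medskip\noindent\emph{Step 1: the large summands.}
Fix $\epsilon>0$. Set $Y_{i,n}=X_{i,n}\ind{\|X_{i,n}\|>\epsilon}$ and
$S_n^\epsilon=\sum_i(Y_{i,n}-\E[Y_{i,n}])$. On $(\epsilon,\infty)\times\Sp$,
\begin{equation}
  \label{eq:polar}
  \sum_{i=1}^{m_n}\P\left(\Big(\|X_{i,n}\|,\frac{X_{i,n}}{\|X_{i,n}\|}\Big)
    \in\cdot\,,\ \|X_{i,n}\|>\epsilon\right)
  \Rightarrow\alpha r^{-\alpha-1}\dd r\,\nu(\dd w) \; .
\end{equation}
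Indeed, \eqref{eq:H1} gives convergence on the whole space and on the $\pi$-system
of sets $(u,v]\times A$, where $u\ge\epsilon$ and $A$ is a $\nu$-continuity set.
As $\Sp$ is separable and all but countably many balls with a given center are
$\nu$-continuity sets, \ref{W2} applies.

Take images in~\eqref{eq:polar} under the continuous map $(r,w)\mapsto rw$. The
left-hand side becomes the measure $\mu_n$ of Proposition~\ref{prop:cp}. The
right-hand side becomes a measure $\mu^\epsilon$, which has no fixed jump
by~\ref{A1} and integrates $\|x\|$ because $\alpha>1$. The remaining assumptions
of the proposition are~\eqref{eq:H2} and~\eqref{eq:H3}. Hence the law of
$S_n^\epsilon$ converges weakly to $Q^\epsilon=\Pi(\mu^\epsilon)$.

\medskip\noindent\emph{Step 2: existence of the limit.}
The sum in~\eqref{eq:H4} is $S_n-S_n^\epsilon$, and
$d(S_n,S_n^\epsilon)\le\|S_n-S_n^\epsilon\|$. So, given $\eta>0$, for every small
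enough $\epsilon$ we have $\P(d(S_n,S_n^\epsilon)>\eta)\le\eta$ for all large $n$.
By~\ref{W3} and Step~1,
\[
  \gamma(\epsilon):=\limsup_{n\to\infty}d_P(P_n,Q^\epsilon)\to0
  \quad\text{as }\epsilon\downarrow0 \; .
\]
Since $\limsup_{m,n\to\infty}d_P(P_m,P_n)\le2\gamma(\epsilon)$ for every
$\epsilon$, the sequence $(P_n)$ is Cauchy. It therefore converges weakly to a
probability measure $Q$ on $\D$. Moreover $d_P(Q,Q^\epsilon)=\gamma(\epsilon)$, so
$Q^\epsilon\Rightarrow Q$ as $\epsilon\downarrow0$.

\medskip\noindent\emph{Step 3: identification of the limit.}
Let $L$ be as in~\eqref{eq:cf}. It is linear and bounded on $\Sp$, so the
definition of $\Pi(\mu^\epsilon)$ yields
\[
  \int\ee^{\ii L}\,\dd Q^\epsilon
  =\exp\int_{\Sp}\int_\epsilon^\infty
  \big(\ee^{\ii rL(w)}-1-\ii rL(w)\big)\,\alpha r^{-\alpha-1}\dd r\,\nu(\dd w) \; .
\]
The term in parentheses is bounded by a constant times $\min(r,r^2)$, and
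$\int_0^\infty(\ee^{\ii rs}-1-\ii rs)\,\alpha r^{-\alpha-1}\dd r=\psi(s)$ for all
real $s$ \citep[Lemma~14.11]{Sato}. If all the $t_j$ lie in $T_Q$, then $L$ is
$Q$-a.e.\ continuous, and letting $\epsilon\downarrow0$ gives
\[
  \int\ee^{\ii L}\,\dd Q=\exp\int_{\Sp}\psi(L(w))\,\nu(\dd w) \; .
\]
By bounded convergence, both sides are right-continuous in $(t_1,\dots,t_q)$.
By~\ref{D3}, every point of $I\setminus T_Q$ is the limit of a decreasing sequence
in $T_Q$. The identity thus holds for all $t_1,\dots,t_q\in I$, which
is~\eqref{eq:cf} for a process $\aleph$ with law $Q$. \qed

\appendix
\section{Unbounded intervals}

The proofs of \citet{RS} are written for compact $I$. Ours uses no property of the
topology of $\D$ beyond \ref{D1}--\ref{D3}; in particular, it does not use
continuity of the norm. We check these properties for unbounded $I$. It is enough
to take $\ell=1$.

Here $x_n\to x$ means that the restrictions converge in $\D_J$ for each compact
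interval $J\subset I$ whose endpoints are continuity points of $x$ or endpoints of
$I$. It suffices to verify this along an exhausting sequence of such intervals
\citep[Section~2]{Whitt}. Properties~\ref{D2} and~\ref{D3} and the last assertion
of~\ref{D1} are therefore local, and follow from the compact case.

For the metric we use the cutoff construction of \citet[Section~16]{Bil}. Let $k$
range over the positive integers for which $I_k=I\cap[-k,k]$ has nonempty
interior. Let $d_k$ be the metric of~\ref{D1} on $\D_{I_k}$, and put
\[
  g_k(t)=1\wedge(k-|t|)_+ \; , \qquad
  d(x,y)=\sum_k2^{-k}\big(1\wedge d_k(g_kx,g_ky)\big)\le\|x-y\| \; .
\]
If $x_n\to x$, then $g_kx_n\to g_kx$ in $\D_{I_k}$, because $g_k$ is continuous
and vanishes at $\pm k$. Thus $d(x_n,x)\to0$.

Conversely, suppose that $g_kx_n\to y_k$ in $\D_{I_k}$ for every $k$, as is the
case when $(x_n)$ is $d$-Cauchy. On $U_k=I\cap(1-k,k-1)$ we have $g_j=1$ for all
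$j\ge k$. So $y_j$ and $y_k$ agree at their common continuity points in $U_k$, and
at the endpoint of $I$ if there is one in $U_k$. By right-continuity they agree on
$U_k$. Hence there is $x\in\D$ equal to $y_k$ on $U_k$ for every $k$, and
$x_n\to x$ by restriction.

This shows that $d$ is complete and induces the topology of $\D$. Finally,
$x\mapsto(g_kx)_k$ embeds $\D$ homeomorphically in $\prod_k\D_{I_k}$, which gives
separability and the description of the Borel $\sigma$-field in~\ref{D1}.

\end{document}
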